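\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Single commutators in the integral Symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every genus, which products of powers of transvections on disjoint circles are commutators in $Sp(2g,\Z)$.

For large $g$ we treat general matrices. An element $A$ of $Sp(2g,\Z)$ is a commutator if $A-I$ and $A+I$ have rank at least three and one explicit congruence holds; the congruence is vacuous unless $A$ is scalar modulo some prime. It follows that for large $g$ every unipotent element is a commutator.
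\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The monodromy of a fibration with nodal fibres over an elliptic curve expresses a product of transvections as a commutator in $Sp(2g,\Z)$. For this reason Catanese, Corvaja and Zannier \cite{CCZ} studied the powers of the product $T_k$ of $k$ standard commuting transvections. They settled the case $k=1$ and showed that $T_k$ is a commutator for $g\ge k\ge2$. They also showed that $T_k^m$ is a commutator for $g\ge 2k$ if $m$ is even, and for $g\ge3k$ if $m$ is odd.

In Section 1 we find the exact range, allowing unequal exponents and homologically dependent circles: for $g\geq3$ every $A$ with $(A-I)^2=0$ is a commutator, and for $g=2$ there is just a parity obstruction.

Section 2 states our main result, Theorem \ref{main}, in which the shape of $A$ is arbitrary. Beyond an absolute bound for $g$, a matrix $A$ is a commutator if $A\pm I$ both have rank at least $3$ and the determinant of its upper left block satisfies a congruence. No lower bound is needed for the rank of $A-I$ modulo any prime. So the theorem applies to products of few transvections, and to elements of arbitrarily deep congruence subgroups.

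In Section 3 we use quadratic forms to reduce the theorem to a statement on $SL(n,\Z)$, which is proved in Section 4. Section 5 contains the applications to unipotent matrices and to intersecting circles, and lists the cases that we leave open.

Over fields, single commutators are well understood through the work on Ore's conjecture \cite{EG,LOST}. Over rings, the literature mostly bounds the number of commutators needed: see \cite{N,DV} for $SL(n,\Z)$, where six suffice for large $n$, and the survey \cite{HSVZ}. We borrow several ideas. Obtaining commutators from a Gauss decomposition with prescribed diagonal is the method of Sourour \cite{So} and of Ellers and Gordeev \cite{EG}. Reducing to bounded size and then using bounded generation comes from \cite{DV}. Lemma \ref{LR} is a variant of the normal form of Laffey and Reams \cite{LR,St}.

\section{Commutators in $Sp(2g,\Z)$: disjoint circles}

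We give $\Z^{2g}$ the form $\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$, and write symplectic matrices in $g\times g$ blocks. For $S$ symmetric and $X\in GL(g,\Z)$ set
\[
A=\begin{pmatrix}h&b\\c&*\end{pmatrix},\quad
U(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},\quad U^-(S)={}^tU(S),\quad
\Delta(X)=\begin{pmatrix}X&0\\0&{}^tX^{-1}\end{pmatrix}.
\]
The standard basis of $\Z^n$ is $\e_1,\dots,\e_n$, with dual basis $\e_i^*$. A sublattice is \emph{primitive} if it is a direct summand.

A product $A$ of powers of transvections on disjoint circles satisfies $(A-I)^2=0$. This equation makes the image of $A-I$ isotropic, so that $A$ is conjugate to some $U(S)$. For $T_k^m$ we have $S=mI_k\oplus0$.

\begin{theorem}\label{twist}
For $g\ge3$, every $A\in Sp(2g,\Z)$ with $(A-I)^2=0$ is a commutator. For $g=2$, $U(S)$ is a commutator if and only if $s_{11}+s_{12}+s_{22}$ is even.
\end{theorem}

For $g=1$, $U(S)$ is a commutator only if $S=0$ \cite[\S5.1]{CCZ}. So, for $1\le k\le g$ and $m\neq0$, \emph{$T_k^m$ is a commutator exactly when $g\ge3$, or $g=2$ and $km$ is even.}

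The examples for $T_2,T_3$ in \cite{CCZ} come from algebraic units $\lambda$ with $\lambda^2-1$ a unit. We use a stronger property.

\begin{definition}
A monic $f\in\Z[x]$ with $f(0)=\pm1$ is \emph{good} if $f(\lambda)=f(\lambda^{-1})=0$ has no solution in any field. A family of monic polynomials is \emph{admissible} if its product is good and no two members have a common root in any field. We call $f$ \emph{even} if $f\in\Z[x^2]$.
\end{definition}

\begin{lemma}\label{poly}
(i) There is a good polynomial $\theta_d$ of each degree $d\ge3$.

(ii) If $\Phi$ is good, then for every large $d$ there is $f$ of degree $d$ with $(\Phi,f)$ admissible. If $\Phi$ and $d$ are even, $f$ can be taken even.
\end{lemma}

\begin{proof}
(i) Let $\theta_d=x^d-x^k-1$, where $k=3$ if $d\equiv2\pmod 3$ and $k=1$ otherwise. If $\lambda^{\pm1}$ are both roots, then $\lambda^{d-2k}=-1$ and $\lambda^{2k}+\lambda^k+1=0$, so $\lambda^{3k}=1$. As $3k$ and $d-2k$ are coprime, $\lambda^2=1$. But $\theta_d(1)=-1$ and $\theta_d(-1)=(-1)^d$.

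(ii) Let $\Phi^*=x^{\deg\Phi}\Phi(1/x)$ and $R=x^j\Phi/\Phi^*$ with $j\ge1$, so that $R(1/x)=1/R(x)$. The polynomial $f=(\Phi^*)^i\theta_i(R)$ is monic of degree $i(j+\deg\Phi)$, and $f(0)=-1$. At a root $\lambda$ of $f$, neither $\Phi$ nor $\Phi^*$ vanishes, since otherwise both would. Also $R(\lambda)$ is a root of $\theta_i$. Hence $(\Phi,f)$ is admissible.

Doing this twice, with $i=3,4$ and suitable $j$, gives an admissible family $(\Phi,f',f'')$ where $f',f''$ have coprime degrees. Products of their powers have all large degrees. In the even case, apply this to $\Phi(\sqrt x)$ and substitute $x^2$ for $x$.
\end{proof}

\begin{definition}
A matrix $h\in SL(n,\Z)$ is \emph{of type $f$} if $h=X'X^{-1}$, where $X,X'$ are conjugate in $GL(n,\Z)$ and their characteristic polynomial divides a power of $f$. It is \emph{good} if it is of type $f$ for a good $f$.

We write $h\to(h_1,\dots,h_k)$ if $h$ is conjugate in $GL(n,\Z)$ to $L\diag(h_1,\dots,h_k)U$, with $L$ and $U$ integral and respectively lower and upper block unitriangular.
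\end{definition}

\begin{lemma}\label{glue}
(i) If $h\to(h_1,\dots,h_k)$, with $h_i$ of type $f_i$ and $(f_1,\dots,f_k)$ admissible, then $h$ is of type $\prod f_i$.

(ii) If the block $h$ of $A\in Sp(2g,\Z)$ is good, then $A$ is a commutator.
\end{lemma}

\begin{proof}
(i) Up to conjugacy, $h=(L\diag(X_i'))(U^{-1}\diag(X_i))^{-1}$. For $i\ne j$ the map $W\mapsto X_iW-WX_j$ is invertible modulo every prime, hence over $\Z$, and likewise for the $X_i'$. So the off-diagonal blocks can be conjugated away, and both bracketed matrices are conjugate to $\diag(X_i)$.

(ii) With $h=X'X^{-1}$ we have
\[
A=\bigl(U^-(ch^{-1})\Delta(X')\bigr)\bigl(U(-h^{-1}b)\Delta(X)\bigr)^{-1}.
\]
The map $W\mapsto W-XW\,{}^tX$ is invertible modulo every prime and commutes with transposition, so it is bijective on symmetric integral matrices. Since $U(W)\Delta(X)U(-W)=U(W-XW\,{}^tX)\Delta(X)$, every $U(S)\Delta(X)$ is conjugate to $\Delta(X)$. Similarly, every $U^-(S)\Delta(X')$ is conjugate to $\Delta(X')$, hence to $\Delta(X)$.
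\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
For $g\ge3$ the block $I$ of $U(S)$ is of type $\theta_g$, and Lemma \ref{glue} applies.

For $g=2$ take $X=\mat0111$ and $W=\mat xyyz$. Then $[\Delta(X),U(W)]=U(S)$ with $S=\mat{z-x}{z}{z}{x+2y}$, which gives every $S$ with $s_{11}+s_{12}+s_{22}$ even. Conversely, $U(S)$ is the product of the transvections along $\e_1,\e_2,\e_1+\e_2$ with exponents $s_{11}-s_{12}$, $s_{22}-s_{12}$, $s_{12}$. Each of these transvections is an odd permutation in $Sp(4,\mathbb F_2)\cong\mathfrak S_6$ \cite[\S6]{CCZ}, so the parity condition is necessary.
\end{proof}

\section{Commutators in $Sp(2g,\Z)$, $g$ large}

Let $h$ be an endomorphism of a lattice $V$, and $M$ a primitive sublattice on which $h$ is not a scalar. The \emph{level} of $h$ on $M$ is the largest $N$ such that, for some integer $\mu$, we have $hx\equiv\mu x\pmod{NV}$ for all $x\in M$. Every other such modulus divides it.

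For $A\ne\pm I$ in $Sp(2g,\Z)$, let $D$ be the level of $A$ on $\Z^{2g}$, and put
\[
D'=\begin{cases}2D&\text{if $D$ is even and $\omega(x,Ax)\equiv0\pmod{2D}$ for all $x$,}\\ D&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
There is an absolute constant $g_0$ with the following property. Let $g\ge g_0$, and let $A\in Sp(2g,\Z)$ have upper left block $h$. If $\rk(A-I)\ge3$, $\rk(A+I)\ge3$ and
\begin{equation}\label{sign}
\det h\equiv1\pmod{D'},
\end{equation}
then $A$ is a commutator in $Sp(2g,\Z)$.
\end{theorem}

Ranks are taken in characteristic zero. Note that $A\equiv\mu I\pmod D$ with $\mu^2\equiv1\pmod D$. So \eqref{sign} holds whenever $D'=D$ and either $g$ is even or $\mu\equiv1\pmod D$.

We regard a $t$-tuple $z$ of vectors as a map $\Z^t\to V$, and call it primitive if it is part of a basis.

\begin{definition}
Let $N>0$. A tuple $z$, or the lattice it spans, is \emph{$(\mu,N)$-free} for $h$ if, for all integral rows $\alpha,\beta$ with $\beta\equiv\mu\alpha\pmod N$, there is $\varphi\in V^*$ with $\varphi z=\alpha$ and $\varphi hz=\beta$. It is free \emph{modulo} a sublattice $R$ if $\varphi$ can always be taken to vanish on $R$.
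\end{definition}

A free lattice is primitive, and its primitive sublattices are free. If $z$ is a free $t$-tuple, the $2t$ vectors $z,hz$ are independent, so $\rk(h-\lambda)\ge t$ for all $\lambda\in\C$. Taking $(\alpha,\beta)=(0,N)$ and $(1,\mu)$ shows that, for a $(\mu,N)$-free vector $x$,
\begin{equation}\label{compare}
hx\equiv\nu x\pmod{N'}\quad\Longrightarrow\quad N'\mid N\ \text{ and }\ \nu\equiv\mu\pmod{N'}.
\end{equation}

We shall deduce Theorem \ref{main} from the following statement.

\begin{proposition}\label{GL}
(i) There are $t_0,n_0$ such that, for $n\ge n_0$, a matrix $h\in SL(n,\Z)$ is good if it has a $(\mu,N)$-free lattice of rank $t_0$ for some $N>0$ and some $\mu$ with $\mu^2\equiv1\pmod N$.

(ii) For each $\kappa$ there is $n_1$ such that, for $n\ge n_1$, a matrix $h\in SL(n,\Z)$ is good if $3\le\rk(h-\mu)\le\kappa$ for $\mu=1$ or $\mu=-1$.
\end{proposition}

The next two lemmas produce free vectors.

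\begin{lemma}\label{LR}
Let $M\subset V$ be primitive, with $\rk\bigl((h-\lambda)|_M\bigr)\ge2$ for all $\lambda\in\C$. Write $h|_M=\mu+Nv$, where $N$ is the level and $v\colon M\to V$. Then there is $z\in M$ with $(z,vz)$ primitive. One can take $z\equiv x_0\pmod 2$ for any $x_0\in M$ with $x_0\wedge vx_0\not\equiv0\pmod2$.
\end{lemma}

\begin{proof}
Put $q(x)=x\wedge vx$. For each prime $p$ some $q(x)$ is nonzero modulo $p$, since otherwise $v$ would be scalar modulo $p$. Fix $x_0$ as in the statement, and let $\Pi$ be the finite set of primes dividing $q(x_0)$.

The complex zeros of $q$ form finitely many linear subspaces of codimension at least $2$. So we can choose $x_1\in M$, with $q(x_1)$ nonzero modulo each $p\in\Pi$, such that the line $x_s=x_0+s(x_1-x_0)$ misses these subspaces. The coordinates of $q(x_s)$ then generate an ideal of $\Z[s]$ containing an integer $\delta\ne0$. Take $z=x_s$, with $s\equiv1$ modulo the primes in $\Pi$ and $s\equiv0$ modulo the other primes dividing $2\delta$. No prime divides $q(z)$.
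\end{proof}

\begin{lemma}\label{chain}
Suppose $\rk(h-\lambda)\ge8k+2$ for all $\lambda\in\C$. Then there are an integer $\mu$, positive integers $N_1\mid\dots\mid N_k$ and a primitive tuple $(z_1,z_1',\dots,z_k,z_k')$ such that
\[hz_i=\mu z_i+N_iz_i',\]
and $h\equiv\mu\pmod{N_k}$ on a primitive sublattice $M$ of corank at most $8k$. Here $N_1$ is the level on $V$, and $z_1$ is any vector given by Lemma \ref{LR} for $V$.

If $h$ is symplectic, we can have $z_i'=w_i+q_iz_i^*$, where $q_i\in\Z$ and the $(z_i,z_i^*)$, $(w_i,w_i^*)$ are mutually orthogonal pairs with $\omega(z_i,z_i^*)=\omega(w_i,w_i^*)=1$.
\end{lemma}

\begin{proof}
Start with $V_0=V$. Lemma \ref{LR}, applied to $M_i=V_{i-1}\cap h^{-1}V_{i-1}$, gives $\mu_i$, $N_i$ and a primitive pair $z_i,z_i'$ in $V_{i-1}$. Write $V_{i-1}=H_i\oplus V_i$, with $H_i$ of rank $4$ containing this pair. The $M_i$ decrease, so $N_i\mid N_{i+1}$ and $\mu_{i+1}\equiv\mu_i\pmod{N_i}$. Take $M=M_k$ and $\mu=\mu_k$, and change each $z_i'$ by a multiple of $z_i$.

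In the symplectic case, recall that in rank at least $4$ the symplectic group is transitive on primitive pairs with a given value of $\omega$. Hence we can take $H_i\perp V_i$, and find the required basis in each $H_i$.
\end{proof}

\section{Reduction to the special linear group}

Conjugating $A$ by $U(S)$ replaces $h$ by $h+Sc$, and conjugating by $U^-(S)$ replaces it by $h-bS$.

\begin{lemma}\label{inv}
Condition \eqref{sign} depends only on the conjugacy class of $A$.
\end{lemma}

\begin{proof}
This is clear if $D'=D$. Otherwise ${}^txcx\equiv0\pmod{2D}$ for all $x$, so $2D$ divides $\operatorname{tr}(Sc)$ for symmetric $S$. Also $2D\mid D^2$ and
\[\det(h+Sc)\equiv\det h+\mu^{g-1}\operatorname{tr}(Sc)\pmod{D^2}.\]
The same applies to $h-bS$, and the $U(S),U^-(S)$ generate $Sp(2g,\Z)$.
\end{proof}

\begin{lemma}\label{det}
Let $h,c$ be $n\times n$ matrices such that the columns of $\binom hc$ are a basis of a primitive Lagrangian sublattice of $\Z^{2n}$. Let $D$ be the gcd of the entries of $c$. Suppose that $\rk c\ge3$, and that $h\equiv\mu I$ and $\det h\equiv1$ modulo $D$. If $D$ is even and $2D$ divides all the values ${}^txcx$, suppose also that $\det h\equiv1\pmod{2D}$.

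Then $\det(h+Sc)=1$ for some symmetric integral $S$. If $\rk c\le n-3$, we can also have $\rk(h+Sc-\mu)\ge3$.
\end{lemma}

\begin{proof}
Let $\rho=\rk c$. A substitution $(h,c)\mapsto(RhR',{}^tR^{-1}cR')$ with $R,R'$ invertible gives $c=c_1\oplus0$, with $c_1$ nonsingular of size $\rho$. Since ${}^thc$ is symmetric and the columns are primitive, we then have
\begin{equation}\label{normal}
h+Sc=\begin{pmatrix}(\Sigma+S_1)c_1&0\\h_3+S_3c_1&h_4\end{pmatrix}.
\end{equation}
Here $\Sigma$ is rational and symmetric, $h_4$ is invertible, and $S_1,S_3$ are the left blocks of $S$. Our equation becomes $\det(\Sigma+S_1)=\delta$ for a fixed $\delta\in\Q^*$. The block $S_3$ is unconstrained, which gives the last assertion.

\emph{Step 1: solutions over $\Z_p$.} Return to the original coordinates. The analogue of \eqref{normal} over $\mathbb F_p$ lets us assume that $h$ is invertible modulo $p$; this is automatic if $p\mid D$. The matrix $\sigma=ch^{-1}$ is symmetric, and
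\[\det(h+s\,x\,{}^tx\,c)=\det h\cdot(1+s\,{}^tx\sigma x).\]
So it suffices that some value ${}^tx\sigma x$ divide $\det h-1$ in $\Z_p$. The entries of $\sigma$ generate $D\Z_p$, so some value divides $2D$. This settles the cases where $p$ is odd, or $D$ is odd, or $2D\mid\det h-1$. In the remaining case, $p=2$ and some ${}^txcx/D$ is odd. The value of $\sigma$ at $hx$ is congruent to $\mu\,{}^txcx$ modulo $D^2$, so it divides $D$.

\emph{Step 2: a solution over $\Z$.} We now have symmetric $p$-adic matrices $\Sigma_p$ of determinant $\delta$, with $\Sigma_p-\Sigma$ integral. Almost all are unimodular. As $\rho\ge3$, real forms of rank $\rho$ and determinant $\delta$ occur with both Hasse invariants; choose one so that the product formula holds. By the existence theorem for rational forms with prescribed localizations \cite[72:1]{OM}, there is a rational $\Sigma_0$ equivalent over $\Q_p$ to $\Sigma_p$ for each $p$. Rescaling a basis vector, we may assume $\det\Sigma_0=\delta$.

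The open sets
\[\{\gamma\in SL(\rho,\Q_p):\ \gamma\Sigma_0\,{}^t\gamma-\Sigma\text{ is integral}\}\]
are nonempty, since an equivalence of determinant $-1$ can be corrected by a reflection. Almost all contain $SL(\rho,\Z_p)$. By strong approximation, some $\gamma\in SL(\rho,\Q)$ lies in all of them. Take $S_1=\gamma\Sigma_0\,{}^t\gamma-\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{GL}]
By Lemma \ref{glue} it suffices to find a conjugate of $A$ with good upper left block. By Lemma \ref{inv}, \eqref{sign} holds in every symplectic basis. The first $g$ vectors of such a basis span a Lagrangian $L$, on which $c$ is the matrix of the form $\omega(y,Ax)$. Put $k=2t_0+3$ and $\kappa=8k+2$, and let $g$ be large.

\emph{First case: $\rk(A-\mu)<\kappa$ for $\mu=1$ or $\mu=-1$.} The image of $A-\mu$ lies in a unimodular sublattice $H$ of rank at most $2\kappa$, and $A=\mu$ on $H^\perp$. Choose a copy $\bar H\subset H^\perp$ of $(H,-\omega)$. Let $L$ be the sum of the diagonal of $H\oplus\bar H$ and a primitive Lagrangian of $(H\oplus\bar H)^\perp$. Then $c$ is the matrix of $\omega(y,(A-\mu)x)$ on $H$, bordered by zeros. It has the same rank as $A-\mu$, its entries have gcd $D$, and ${}^txcx$ takes the same values as $\omega(x,Ax)$. Lemma \ref{det} gives a conjugate with $\det h=1$ and $3\le\rk(h-\mu)<\kappa$. Apply Proposition \ref{GL}(ii).

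\emph{Second case: both $A\pm I$ have rank at least $\kappa$.} The eigenspaces for $\lambda\neq\pm1$ are isotropic, so Lemma \ref{chain} applies to $A$, with $N_1=D$. If $D$ is even and $D'=D$, we choose $z_1$ with $\omega(z_1,Az_1)/D$ odd, as Lemma \ref{LR} allows. Put $N=N_k$. Since $\rk M>g$, the form $\omega|_M$ is nonzero modulo every prime. Hence $\mu^2\equiv1\pmod N$, and there is
\begin{equation}\label{P}
P=\begin{pmatrix}\mu&\beta\\N&\mu'\end{pmatrix}\in SL(2,\Z),\qquad P\equiv\mu I\pmod N.
\end{equation}
Index the rows and columns of $h_0=P^{\oplus t_0}$ by $4,\dots,k$, write $(h_0)_{ji}=\mu\delta_{ji}+N_iY_{ji}$, and set $y_j=z_j^*+\sum_iY_{ji}w_i^*$. The $y_j$ are pairwise orthogonal, and
\[\omega(z_i,y_j)=\delta_{ij},\qquad\omega(Az_i,y_j)=(h_0)_{ji}\qquad(i,j\ge4).\]
Complete the pairs $(z_j,y_j)$, $j\ge4$, to a symplectic basis which has $z_i,w_i^*$, $i\le3$, among the remaining basis vectors of $L$. Write $h=\mat{h_0}{h_{01}}{h_{10}}{h_{11}}$, divide $c$ likewise, and put
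\[h'=h_{11}-h_{10}h_0^{-1}h_{01},\qquad c'=c_{11}-c_{10}h_0^{-1}h_{01}.\]

The columns of $\binom{h'}{c'}$ span the image of $AL\cap Y^\perp$ in $Y^\perp/Y$, where $Y=\langle y_j\rangle$. This is a primitive Lagrangian, because $h_0$ is invertible and so $AL\cap Y=0$ modulo every prime. We have $\det h'=\det h$, and $h'\equiv\mu I$, $c'\equiv0$ modulo $D$. Since $h_{01}$ kills $z_1,z_2,z_3$, the matrix $c'$ has the diagonal entry $\omega(z_1,Az_1)$ and the $3\times3$ submatrix $\omega(w_j^*,Az_i)=-N_i\delta_{ij}$. So Lemma \ref{det} applies to $(h',c')$, with the same $D$, and gives $S'$ with $\det(h'+S'c')=1$.

For $S=0\oplus S'$, the matrix $h+Sc$ has determinant $1$ and upper left corner $P^{\oplus t_0}$. The first basis vectors of these copies of $P$ form a $(\mu,N)$-free tuple. Apply Proposition \ref{GL}(i).
\end{proof}

\section{Commutators in $SL(n,\Z)$}

We now prove Proposition \ref{GL}. Fix $\mu$ and $N$ with $\mu^2\equiv1\pmod N$, and $P$ as in \eqref{P}. For part (ii) we take $N=0$ and $P=\mu I$; congruence modulo $0$ means equality. ``Free'' means $(\mu,N)$-free, and presupposes $N>0$. All constants will be independent of $\mu$ and $N$.

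We first set aside a supply of blocks $P$. Then we remove all but a bounded part of the rest as a single good block. Finally we use the supply to deal with the bounded part.

\subsection{Gauss decompositions}
A \emph{step} for $h\in GL(V)$ is a pair $E\colon\Z^d\to V$, $F\colon V\to\Z^d$ such that $FE=I$ and the \emph{pivot} $FhE$ lies in $GL(d,\Z)$. Then $h\to(FhE,h')$, where the Schur complement $h'$ acts on $V/E$ by the rule
\begin{equation}\label{schur}
h'(x\bmod E)=hx\bmod E\quad\text{whenever }Fhx=0.
\end{equation}
In a relation $h\to(h_1,\dots,h_k)$, any block may be decomposed further, and a direct summand added to $h$ may be added to any one of the blocks.

\begin{lemma}\label{blocks}
(i) $P^{-1}$ is conjugate to $P$ in $GL(2,\Z)$. If $f$ is good and even and $\deg f\mid j$, then $P^{\oplus2j}$ is of type $f$.

(ii) There is $G\in SL(6,\Z)$ of type $\theta_3(x^2)$ with $G\equiv\mu I\pmod N$.
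\end{lemma}

\begin{proof}
(i) Write $P=\mu+NR$ with $R\e_1=\e_2$. Then $P^{-1}=\mu+N\operatorname{adj}R$. The matrices $R$ and $\operatorname{adj}R$ have the same characteristic polynomial and the cyclic vector $\e_1$, so they are conjugate. Thus $P\oplus P$ is conjugate to $P\oplus P^{-1}=BWB^{-1}W^{-1}$, where $B=P\oplus I$ and $W=\mat0II0$. Let $C$ be the companion matrix of $f^{j/\deg f}$, and take $X=W\otimes C$ and $X'=BWB^{-1}\otimes C$.

(ii) Let $X$ be the companion matrix of $x^6-x^2-1$, and $B_0=\diag(1,\mu,1,\mu,1,\mu)$. Modulo $N$ we have $B_0XB_0^{-1}=\mu X$ and $\det B_0=\mu$. If $N=0$ we are done. Otherwise there is $C\in(\Z/N)[X]$ with $\det C=\mu$. Indeed, modulo an odd prime power $\mu=\pm1$, and $\det X=-1$. Modulo a power of $2$, the units are generated by $\det X=-1$, $\det(2-X)=59$ and the sixth powers. Lift $B_0C$ to $B\in SL(6,\Z)$ and put $G=BXB^{-1}X^{-1}$.
\end{proof}

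\begin{lemma}\label{split}
Let $m=P^{\oplus\ell}$. If $h\in SL(V)$ has a free lattice $Z$ whose rank is large enough in terms of $\ell$, then
\[h\to\left(m,\ m,\ \begin{pmatrix}m&*\\0&h''\end{pmatrix}\right),\]
where $h''$ has a free lattice of rank $12$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} with $k=2\ell+12$, and call its scalar $\nu$ and its last modulus $N'$. Since $M\cap Z\ne0$, \eqref{compare} gives $N'\mid N$ and $\nu\equiv\mu\pmod{N'}$. Divide the $(\mu,N')$-free tuple $(z_1,\dots,z_k)$ into a $2\ell$-tuple $E_1$ and a $12$-tuple $\zeta$. Write $V=V_0\oplus V_1$, where $V_0=\langle z_i,z_i'\rangle$.

Choose a primitive $2\ell$-tuple $x$ in $Z$ with $x,hx$ in $M$ and $x,hx,h^2x$ in $V_1$. These conditions have corank at most $22k$. Let $W$ be the saturation of $\langle x,hx\rangle$. By freeness there is $\pi\colon V\to\Z^{2\ell}$ with $\pi x=I$ and $\pi hx=m$. Let $E_2$ be a basis of $W\cap\ker\pi$. Then $(x,E_2)$ and $(hx,E_2)$ are bases of $W$, and $hx\equiv xm$ modulo $E_2$.

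As $W$ and $hW$ are primitive in $V_1$, we can define $F_1,F_2$ on $V_1$ with
\[F_1hx=0,\quad F_1hE_2=I,\qquad F_2hx=0,\quad F_2E_2=I.\]
Since $E_2$ lies in $M$, the matrix $Y=(F_2hE_2-m)m$ is divisible by $N'$. So we can define $F_1,F_2$ on $V_0$, vanishing on $\zeta$ and $h\zeta$, with
\[F_1E_1=I,\quad F_1hE_1=m,\qquad F_2E_1=0,\quad F_2hE_1=Y.\]
The step $(E_1,F_1)$ has pivot $m$. Applying \eqref{schur} to $E_2-E_1m^{-1}$ shows that $(E_2,F_2)$ is a step for its Schur complement, with pivot $F_2hE_2-Ym^{-1}=m$.

The second Schur complement sends $x$ to $hx\equiv xm$, and $\zeta$ to $h\zeta$. So $x$ spans a primitive invariant sublattice with matrix $m$. Functionals vanishing on $V_1$ and $E_1$ show that $\zeta$ is free in the quotient.
\end{proof}

\begin{lemma}\label{bulk}
Let $h\in SL(d+r,\Z)$ have a free lattice of rank $12$, where $r\ge40$ is even, $d>0$ and $d\equiv0$ or $1\pmod4$. Let $f$ be good of degree $d$, and even if $d$ is even. Then $h\to(h_1,a)$, with $h_1$ of type $f$ and $a\in SL(r,\Z)$.
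\end{lemma}

\begin{proof}
Let $J$ denote, in any size, the nilpotent shift $\e_i\mapsto\e_{i+1}$. Choose $B\in SL(3,\Z)$ congruent to $\diag(\mu,1,\mu)$ modulo $N$, and put $Q=(B\oplus1)(1\oplus B)^{-1}$. Then $Q\equiv\mu I\pmod N$, and $QJ=(B\oplus1)J(B\oplus1)^{-1}$ is nilpotent.

\smallskip
\emph{Claim. Let $h\in GL(V)$ with $\rk V\ge42$, and let the $4$-tuple $\zeta$ be free modulo $R$, where $\rk R\le3$. Then there is a step with pivot $Q$ and $FR=0$, whose Schur complement again has a $4$-tuple free modulo the image of $R$.}

Write $V=V_0\oplus V'$, with $V_0$ the saturation of $\langle R,\zeta,h\zeta\rangle$. Choose a primitive $4$-tuple $w_1$ in $V'\cap h^{-1}V'$. Write $V'=V_1\oplus V_2$, with $V_1$ the saturation of $\langle w_1,hw_1\rangle$. Choose a primitive $4$-tuple $w_2$ in $V_2\cap h^{-1}V_2$, which has corank at most $38$.

Put $E=\zeta+w_1$. Define $F$ on $V_0$ so that $FR=0$, $F\zeta=I$, $Fh\zeta=Q$; let it vanish on $V_1$; and define it on $V_2$ so that $Fhw_2=-Q$. This is a step with pivot $Q$, and $Fh(\zeta+w_2)=0$. A functional on $V_0$ with values $0,\alpha,\beta$ on $R,\zeta,h\zeta$ extends to $V$ with value $-\alpha$ on $w_1$ and $0$ on $V_2$. The extension kills $E$. By \eqref{schur}, $\zeta+w_2$ is therefore free modulo $R$. This proves the Claim.

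\smallskip
\emph{Step 1: the first pivot.} Let $D$ be the level of $h$ on $\Z^{d+r}$. By \eqref{compare}, $D\mid N$ and $h\equiv\mu I\pmod D$. Lemma \ref{LR} gives a primitive pair $z,z'$ with $hz=\mu z+Dz'$. Let $\pi$ be a projection onto $\langle z,z'\rangle$. In the free lattice choose a primitive $8$-tuple $(x,\zeta)$, made of two $4$-tuples, killed by $\pi$ and $\pi h$. Functionals can then be prescribed on $z,z'$ independently of their values on $x,hx,\zeta,h\zeta$.

If $d$ is even, put $Q_1=Q$ and $E_1=x$, and require $F_1x=I$, $F_1hx=Q$. If $d$ is odd, $\det h=1$ forces $\mu\equiv1\pmod D$. In that case put $Q_1=(1)$ and $E_1=x_1+\frac{1-\mu}{D}z$, and require $F_1x_1=1$, $F_1hx_1=\mu$. In both cases require also
\[F_1z=0,\qquad F_1z'=Q_1\e_1,\qquad F_1\zeta=F_1h\zeta=0.\]
This is a step with pivot $Q_1$. For its Schur complement, $\zeta$ is free modulo $R=\langle z,z',hE_1\e_1\rangle$.

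\emph{Step 2: iteration.} Apply the Claim until the rank is $r$. Together these steps form one step $(E,F)$ of size $d$, with pivot
\[h_0=L\diag(Q_1,Q,\dots,Q)U,\]
where $L,U$ are lower and upper block unitriangular. All the later functionals kill $R$, so $Fz=0$ and $Fz'=h_0\e_1$. Thus for every integral row $s$,
\begin{equation}\label{tilt}
F(E+zs)=I,\qquad Fh(E+zs)=h_0(I+D\e_1s).
\end{equation}

\emph{Step 3: the characteristic polynomials.} The vector $\e_1$ is cyclic over $\Z$ for $U^{-1}J$. The matrix $h_0U^{-1}J$ is block lower triangular with nilpotent diagonal blocks, hence nilpotent. Its image is a complement to $\Z h_0\e_1$, so $h_0\e_1$ is a cyclic vector for it.

We use the usual pole placement fact. If $v$ is cyclic for $Y$, it is cyclic for $Y+vu$ for every row $u$. In the basis $v,Yv,\dots$, the coefficients of the characteristic polynomial of $Y+vu$ depend on $u$ by an affine triangular map with diagonal entries $\pm1$. This map is bijective over $\Z$ and over $\Z/D$.

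Choose $u$ so that $X=U^{-1}J+\e_1u$ has characteristic polynomial $f$. Then $h_0\e_1$ is cyclic for $h_0X$, and we choose $u'$ so that $X'=h_0X+h_0\e_1u'$ also has characteristic polynomial $f$. Modulo $D$, the matrix $h_0X\equiv\mu X$ already has characteristic polynomial $f$, because $f$ is even or $\mu\equiv1$. Hence $D\mid u'$. For $s=u'X^{-1}/D$, the pivot in \eqref{tilt} is $X'X^{-1}$. Both $X$ and $X'$ are conjugate to the companion matrix of $f$.
\end{proof}

\subsection{The bounded part}
Let $\Gamma_r(q)$ be the principal congruence subgroup of level $q$ in $SL(r,\Z)$. We need the following known result.

\begin{quote}
\emph{For $r\ge3$, every element of $\Gamma_r(q)$ is a product of $SL(r,\Z)$-conjugates of elementary matrices in $\Gamma_r(q)$, whose number is bounded in terms of $r$ alone.}
\end{quote}

Generation by these conjugates is part of the congruence subgroup theorem \cite{BMS}. The uniform bound is due to Carter, Keller and Paige \cite[Cor.~3.13]{M}.

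For a sublattice $\Lambda\subset\Z^r$, let $\mathcal G_\Lambda$ be the group of $\tau\in SL(r,\Z)$ with $(\tau-I)\Z^r\subset\Lambda$. It preserves $\Lambda$. A \emph{$\Lambda$-transvection} is a matrix $I+v\psi$, with $v\in\Lambda$ and $\psi$ an integral row such that $\psi v=0$.

\begin{lemma}\label{gen}
If $\rk\Lambda\ge3$, every $\tau\in\mathcal G_\Lambda$ is a product of $\Lambda$-transvections, whose number is bounded in terms of $r$.
\end{lemma}

\begin{proof}
We may assume $\Lambda=\bigoplus d_i\Z\e_i$, with $d_1\mid\dots\mid d_r$ and $d_3\ne0$. The last row of $\tau$ is primitive and congruent to $\e_r^*$ modulo $d_r$. So it is the last row of some $\sigma\in\Gamma_r(d_r)$, where $\sigma=I$ if $d_r=0$. The quoted result applies to $\sigma$, and $\tau\sigma^{-1}$ is a $\Lambda$-transvection times a matrix $\tau'\oplus1$. Repeating this, we reach a matrix $\mat\alpha\beta\gamma\delta$ in the group of $d_1\Z\oplus d_2\Z$. It suffices to factor it modulo $d_3$, since the error then lies in $\Gamma_3(d_3)$.

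As $\gcd(\delta,d_2\beta)=1$, left multiplication by some $\mat10{jd_2}1$ makes $\delta$ prime to $d_3$. Modulo $d_3$ we then have
\[\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}=
\begin{pmatrix}1&\beta/\delta\\0&1\end{pmatrix}
\begin{pmatrix}\delta^{-1}&0\\0&\delta\end{pmatrix}
\begin{pmatrix}1&0\\\gamma/\delta&1\end{pmatrix},\]
and the outer factors lift to $\Lambda$-transvections. The same identity, applied to the $\Lambda$-transvection $I+(\delta-1)(\e_1+\e_2)(\e_2^*-\e_1^*)$, expresses the middle factor as a product of three more.
\end{proof}

For $a\in SL(r,\Z)$ put $\Lambda(a)=(a-\mu)\Z^r+N\Z^r$. The next lemma, in the spirit of Whitehead's, uses four copies of $P$ to multiply $a$ by a transvection.

\begin{lemma}\label{move}
If $r\ge4$ and $\tau=I+v\psi$ is a $\Lambda(a)$-transvection, then
\[a\oplus P^{\oplus4}\to(P,P,\tau a,P,P).\]
\end{lemma}

\begin{proof}
Put $m=P\oplus P=\mu+NC_2$, and write $P^{\oplus4}$ as $\mat{\mu I}{\beta I}{NI}{\mu'I}$ on $\Z^4\oplus\Z^4$. On $\Z^r\oplus\Z^4\oplus\Z^4$ let $E$ be the inclusion of the first two summands, and let $F(w,u,u')=(w+C_1u',u+C_2u')$, with $C_1$ arbitrary. This step has pivot $\mat a{NC_1}0m$ and Schur complement
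\[\mu'-Nm^{-1}(\beta+\mu'C_2)=m^{-1},\]
which is conjugate to $P\oplus P$. Conjugating the pivot by $\mat IW0I$ adds $Wm-aW$ to its corner. So we can obtain $\mat aC0m$ for every $C$ with columns in $\Lambda(a)$.

Choose a basis of $\Z^r$ with $v\in\Z\e_1$ and $\psi\in\Z\e_4^*$. Then $\tau=\tau_0\oplus I$ with $\tau_0$ of size $4$, and $m_1=\tau_0^{-1}m$ is block triangular with diagonal $(P,P)$. Let $\iota\colon\Z^4\to\Z^r$ and $\pi\colon\Z^r\to\Z^4$ be the inclusion and the projection. The matrix $C=\iota m_1-a\iota$ has columns in $\Lambda(a)$. For $\mat aC0m$, the step $E=\binom\iota I$, $F=(\pi,0)$ has pivot $m_1$. Applying \eqref{schur} to $\binom w0-Em_1^{-1}\pi aw$ gives the Schur complement
\[(I-\iota\pi+\iota mm_1^{-1}\pi)a=\tau a.\qedhere\]
\end{proof}

\begin{lemma}\label{tail}
Let $r\ge6$ with $r\equiv0$ or $6\pmod8$. There are a multiple $\ell$ of $4$ and an admissible family $(\Phi,f',f'')$ of even polynomials, depending only on $r$, such that:
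\begin{enumerate}
\item $P^{\oplus\ell}$ is of type $f'$ and of type $f''$;
\item every matrix $\mat{P^{\oplus\ell}}C0a$ with $a\in SL(r,\Z)$ and $\rk\Lambda(a)\ge3$ is of type $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a^*$, of size $r$, be $P^{\oplus j}$ or $G\oplus P^{\oplus j}$, where $4\mid j$ and $G$ comes from Lemma \ref{blocks}. Put $\Lambda=\Lambda(a)$. As $a^*\equiv\mu I\pmod N$, we have $a^*a^{-1}\in\mathcal G_\Lambda$.

Let $v_1,\dots,v_r$ generate $\Lambda$. Multiply $a\oplus P^{\oplus r}$ on the left by the transvections $I+v_i\e_{r+i}^*$. The result is $\mat aW0{P^{\oplus r}}$, where the columns of $W$ generate $\Lambda$. Next multiply on the left, one at a time, by the factors of $a^*a^{-1}$ given by Lemma \ref{gen}. We pass through matrices $\mat{\tau a}{\tau W}0{P^{\oplus r}}$ with $\tau\in\mathcal G_\Lambda$, and end with $\tau a=a^*$.

Every intermediate matrix $\tilde a$ satisfies $\Lambda(\tilde a)\supset\Lambda\oplus0$. In the first phase this is due to the block $a$, and in the second to the block $\tau W$. So Lemma \ref{move} applies to each multiplication. Hence, for some $t$ depending only on $r$, the matrix $a\oplus P^{\oplus t}$ has a decomposition whose blocks are $a^*$ and $t$ copies of $P$.

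Put $k=2r+t+j$. By Lemma \ref{poly}, choose an admissible family of even polynomials $\theta_3(x^2),f',f'',f_1,\dots,f_k$, and set
\[\ell=2\sum_i\deg f_i-j,\qquad\Phi=\theta_3(x^2)\prod_if_i.\]
Since $\deg f_k$ can be any large even number, we can make $\ell$ divisible by $2\deg f'\deg f''$. Then (1) follows from Lemma \ref{blocks}.

For (2), view $C$ as an $\ell\times2r$ matrix, with one row for each copy of $P$. The group $GL(\ell,\Z)$ centralizes $P^{\oplus\ell}$ and acts on $C$ by row operations. So we may assume that $C$ involves only $2r$ copies of $P$, the others being direct summands. Using $t$ of these summands as above, we get a decomposition into $k$ blocks $P$ and possibly one block $G$. There remain $\ell-2r-t$ unused summands $P$. Distribute them so that the $i$-th block $P$ becomes $P^{\oplus2\deg f_i}$, and apply Lemmas \ref{blocks} and \ref{glue}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GL}]
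(i) Choose $r\in\{40,46\}$ with $n-r\equiv0$ or $1\pmod4$, and take $\ell,\Phi,f',f''$ from Lemma \ref{tail}. Let $t_0$ be large enough for Lemma \ref{split}, for both values of $r$. For large $n$ there is $f$ of degree $d=n-6\ell-r$, even if $d$ is even, with $(\Phi,f',f'',f)$ admissible. Apply Lemma \ref{split}, and then Lemma \ref{bulk} to $h''$. This gives
\[h\to\left(P^{\oplus\ell},\ P^{\oplus\ell},\ h_1,\ \begin{pmatrix}P^{\oplus\ell}&*\\0&a\end{pmatrix}\right).\]
As $N>0$, $\Lambda(a)$ has rank $r$. The four blocks are therefore of types $f',f'',f,\Phi$, and $h$ is good by Lemma \ref{glue}.

(ii) Fix a multiple $r\ge2\kappa+2$ of $8$, and take $\ell,\Phi$ from Lemma \ref{tail}. For large $n$, $h$ is conjugate to $a\oplus\mu I_d\oplus P^{\oplus\ell}$, with $a$ of size $r$ and $d=n-r-2\ell$. Choose $f$ of degree $d$, even if $d$ is even, with $(\Phi,f)$ admissible. Let $X=J+\e_1u$ have characteristic polynomial $f$, and let $X'$ be its conjugate by $\diag(1,\mu,\mu^2,\dots)$. If $\mu=1$ or $d$ is even, then $X'X^{-1}=\mu I_d$ and $\det a=1$, so Lemmas \ref{tail} and \ref{glue} apply.

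Suppose that $\mu=-1$ and $d$ is odd. Then $X'X^{-1}=-I+2\e_1s$ for some integral row $s$, and $\det a=-1$. The kernel of $a+1$ has rank at least $2$, so Lemma \ref{LR} gives a primitive pair with $az=-z+Dz'$, where $a\equiv-I\pmod D$. Taking determinants shows that $D\mid2$. Choose a functional $\xi$ with $\xi z=0$ and $\xi z'=1$. For $a\oplus(-I_d)$, the step
\[E=\begin{pmatrix}(2/D)zs\\ I\end{pmatrix},\qquad F=(\e_1\xi,\ I)\]
has pivot $X'X^{-1}$. Its Schur complement $a'$ lies in $SL(r,\Z)$, and by \eqref{schur} the image of $a'+1$ contains that of $a+1$. So Lemmas \ref{tail} and \ref{glue} apply again.
\end{proof}

\section{Unipotent matrices and products of transvections}

We collect the consequences of Theorems \ref{twist} and \ref{main}, taking $g_0\ge6$.

\begin{theorem}\label{last}
For $g\ge g_0$, each of the following is a commutator in $Sp(2g,\Z)$:
\begin{enumerate}
\item every unipotent matrix;
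\item every product of nonzero powers of $k$ transvections, $3\le k\le2g-3$, along vectors which form part of a basis of $\Z^{2g}$, whatever their intersection numbers;
\item every $A\not\equiv I\pmod2$ with $3\le\rk(A-I)\le2g-3$;
\item for $g$ even, every $A\not\equiv I\pmod2$ such that neither $A-I$ nor $A+I$ has rank $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A unipotent $A$ preserves a primitive Lagrangian, so some conjugate has $\det h=1$. Also $A+I$ has rank $2g$. If $\rk(A-I)\ge3$, apply Theorem \ref{main}. Otherwise $(A-I)^2=0$, because Jordan blocks of odd size occur in pairs, and Theorem \ref{twist} applies.

(2), (3) In both cases $A\pm I$ have rank at least $3$. Moreover $A$ fixes a primitive vector, so $A\equiv I\pmod D$. It remains to see that $D'=D$. In (3), $D$ is odd. In (2), let $v_i$ be the vectors and $m_i$ the exponents. In the coordinates $\omega(v_i,\cdot)$, the form $\omega(y,(A-I)x)$ is triangular with diagonal entries $\pm m_i$. Hence $D=\gcd(m_i)$, and $\omega(x,Ax)/D$ takes an odd value.

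(4) Here $D$ is odd and $g$ is even, so \eqref{sign} holds. Theorem \ref{main} leaves only the case where $A-I$ or $A+I$ has rank at most $1$, and then $A$ is conjugate to $\pm U(S)$. Its block $\pm I_g$ is of type $\theta_{g/2}(x^2)$, because the companion matrix of an even polynomial is conjugate to its negative. Apply Lemma \ref{glue}.
\end{proof}

\begin{remark}
Some hypothesis on $A$ is needed in Theorem \ref{main}: by a standard argument, $-I$ is not a commutator for odd $g$, even in $Sp(2g,\mathbb R)$. Indeed, if $[X,Y]=-I$, lifts of $X,Y$ to the universal cover generate a nilpotent group. The rotation number is a homomorphism on this group, so it vanishes on their commutator. But the lifts of $-I$ have rotation number in $g/2+\Z$.

We do not classify the commutators among the remaining excluded matrices. By Lemma \ref{inv}, a matrix violating \eqref{sign} has no conjugate with $\det h=1$, so it is beyond our method. The constant $g_0$ is not explicit, since the bound in \cite{M} comes from a compactness argument. In particular, we leave open whether Theorem \ref{last}(1) holds for all $g\ge3$.
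\end{remark}

\begin{thebibliography}{HSVZ}

\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem[CCZ]{CCZ} F. Catanese, P. Corvaja, U. Zannier, \emph{Fibred algebraic surfaces and commutators in the Symplectic group}, arXiv:1906.05806.

\bibitem[DV]{DV} R. K. Dennis, L. N. Vaserstein, \emph{On a question of M. Newman on the number of commutators}, J. Algebra 118 (1988), 150--161.

\bibitem[EG]{EG} E. W. Ellers, N. Gordeev, \emph{On the conjectures of J. Thompson and O. Ore}, Trans. Amer. Math. Soc. 350 (1998), 3657--3671.

\bibitem[HSVZ]{HSVZ} R. Hazrat, A. Stepanov, N. Vavilov, Z. Zhang, \emph{Commutator width in Chevalley groups}, arXiv:1206.2128.

\bibitem[LR]{LR} T. J. Laffey, R. Reams, \emph{Integral similarity and commutators of integral matrices}, Linear Algebra Appl. 197/198 (1994), 671--689.

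\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. 12 (2010), 939--1008.

\bibitem[M]{M} D. W. Morris, \emph{Bounded generation of $SL(n,A)$ (after D. Carter, G. Keller, and E. Paige)}, New York J. Math. 13 (2007), 383--421.

\bibitem[N]{N} M. Newman, \emph{Unimodular commutators}, Proc. Amer. Math. Soc. 101 (1987), 605--609.

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem[So]{So} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra 19 (1986), 141--147.

\bibitem[St]{St} A. Stasinski, \emph{Similarity and commutators of matrices over principal ideal rings}, arXiv:1211.6872.

\end{thebibliography}
\end{document}
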